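# The interacting non-Abelian quantum ring: exact normal modes for arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an $n$-component Bose-Einstein condensate on a ring with an arbitrary non-Abelian gauge potential and a spin-independent interaction $g$. Let $2\pi\delta>0$ be the smallest separation of the eigenphases of the Wilson loop. For $|g|<\pi\delta/(1+6\delta)$ we construct an analytic canonical transformation of the whole state space which turns the Gross-Pitaevskii dynamics into uniform rotations of the modes. Every solution is then almost periodic in time, and the population of every current-carrying eigenstate is conserved up to $O(g/\delta)$ for all times. Almost periodicity fails for $|g|>\pi\delta(1+\delta/2)$, so the threshold is $\pi\delta+O(\delta^2)$. For the Rashba ring we deduce that spatial Josephson oscillations and vortex nucleation persist for ever at weak interaction, and we find the shift of their frequency.

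## I. Introduction

A condensate on a ring is the simplest system in which to ask whether a current lasts. A non-Abelian gauge potential ties this current to the spin. Merkl, Juzeliūnas and Öhberg [1] solved the eigenvalue problem for a ring with Rashba coupling and derived Josephson-type equations for its dynamics. Their simulations show spatial Josephson oscillations and recurring counter-propagating currents at weak interaction, which are lost at strong interaction. These observations concern a few initial states and finite times.

Fialko, Brand and Zülicke [2] mapped this ring to the integrable Manakov system [3] with twisted boundary conditions and constructed solitons. The gauge equivalence holds for any gauge potential [4]. For the periodic Manakov system there are finite-gap solutions [5], unstable plane waves with homoclinic orbits [6], and a spectral theory of the Lax operator [7]. None of these determines the motion of a general state.

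For one component the general motion is known. Action-angle (Birkhoff) coordinates exist globally for repulsion [8] and near zero for attraction [9], and there is an abstract local theory [10]. For several components, Ref. [7] reaches such coordinates only for states of fixed polarisation, which obey the scalar equation. Normal form and KAM results for coupled Schrödinger equations cover finite times or Cantor families of solutions [11]. To our knowledge, Birkhoff coordinates have not been constructed for the vector equation on a ring.

Here we construct them for every gauge potential whose Wilson loop has distinct eigenvalues. They cover all normalised states, up to an explicit interaction strength that is asymptotically optimal.

Several tools are borrowed. The Lax operator and its squared-eigenfunction flows come from the constrained KP hierarchy [12], and actions as contour integrals go back to Ref. [13]. We also use the factorisation method [14], the rigidity of compact group actions [15], and the link between torus actions and normal forms [16].

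Sections II and III give the model and the theorem. Sections IV and V construct the actions and the angles. Section VI treats the spatial Josephson effect, and Section VII the breakdown at larger interaction.

## II. The ring geometry and the holonomy of the gauge potential

Let $x$ be the azimuthal angle and $p=-i\partial_x$. In the units of Ref. [1] the condensate obeys

$$i\partial_t\Psi=\tfrac12(p-A)^2\Psi+g|\Psi|^2\Psi,\qquad \int_0^{2\pi}|\Psi|^2dx=1. \tag{1}$$

Here $\Psi$ has $n\ge2$ components, $A(x)$ is a smooth periodic Hermitian matrix, and $g$ has either sign. Up to an additive constant, the Hamiltonian of Ref. [1] at zero detuning is the case

$$p-A=p+\kappa\begin{pmatrix}0&ie^{-ix}\\-ie^{ix}&0\end{pmatrix}. \tag{2}$$

As in Refs. [2,4], we remove $A$ by parallel transport. Choose a unitary solution of $U'=iAU$ with $U(x+2\pi)=U(x)\,\mathrm{diag}(e^{-2\pi ik_j})$, and put $\Psi=U\psi/\sqrt{2\pi}$. With $\gamma=g/2\pi$,

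$$i\partial_t\psi_j=H\psi_j,\qquad H=\tfrac12p^2+\gamma|\psi|^2,\qquad \psi_j(x+2\pi)=e^{2\pi ik_j}\psi_j(x). \tag{3}$$

We say that $\psi_j$ has *twist* $k_j$. Norms and integral kernels now refer to the measure $dx/2\pi$ on $[0,2\pi]$, and $N_j=\|\psi_j\|^2$. We assume

$$\delta=\min_{j\ne l}\mathrm{dist}(k_j-k_l,\mathbb Z)>0.$$

Necessarily $\delta\le\frac12$.

We use Bourgain's theorem that the cubic Schrödinger equation on the circle is globally well posed in $L^2$ [17]. Its proof rests on an $L^4$ space-time estimate and conservation of the norm. It applies to (3), because a Galilean boost of each component removes the twist without changing the $L^4$ norm. The flow $S_t$ is therefore a norm-preserving symplectic diffeomorphism of $L^2$, continuous in $t$ and analytic in the data and in $\gamma$. It preserves smoothness and, for $H^1$ data, the energy.

## III. Eigenstates and normal modes

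The velocity operator $p-A$ has the simple eigenvalues $a\in\mathcal V=\bigcup_j(k_j+\mathbb Z)$. The amplitudes $z_a$ of its eigenstates are defined by $\psi_j=\sum_{a\in k_j+\mathbb Z}z_ae^{iax}$, so that a state is a unit vector $z\in\ell^2(\mathcal V)$.

For the ring (2), on spinors $(ue^{iqx},ve^{i(q+1)x})$ with integer $q$, the velocity acts as $q+\frac12+Q$, where

$$Q=\begin{pmatrix}-1/2&i\kappa\\-i\kappa&1/2\end{pmatrix},\qquad Q^2=\Lambda^2,\qquad\Lambda=\sqrt{\kappa^2+1/4}.$$

This gives the eigenvelocities $q+\frac12\pm\Lambda$ of Ref. [1], and $\delta=\mathrm{dist}(\sqrt{1+4\kappa^2},\mathbb Z)$.

Define

$$g_0=\frac{\pi\delta}{1+6\delta},\qquad \varepsilon=\frac g{g_0}.$$

A function of time is *almost periodic* if it is a uniform limit of finite sums $\sum_r c_re^{i\omega_r t}$.

**Theorem.**

(i) *Let $|\varepsilon|<1$. There is a real-analytic, symplectic, norm-preserving diffeomorphism $\mathcal M$ of the unit ball of $\ell^2(\mathcal V)$ such that every solution has the form*

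$$z(t)=\mathcal M\big((e^{-i\omega_at}\zeta_a)_{a\in\mathcal V}\big),\qquad\zeta=\mathcal M^{-1}(z(0)). \tag{4}$$

*The frequencies $\omega_a$ are real and depend only on the actions $|\zeta_b|^2$. Every solution is almost periodic in $L^2$, and also in $H^1$ if its energy is finite.*

(ii) *For $|\varepsilon|\le\varepsilon_1<1$ there is a constant $C$, depending only on $n$ and $\varepsilon_1$, such that*

$$\sup_{t\in\mathbb R}\Big(\sum_a\big|z_a(t)-e^{-i\omega_at}z_a(0)\big|^2\Big)^{1/2}\le C|\varepsilon|. \tag{5}$$

*For fixed $A$, a fixed initial state, and $a\in k_j+\mathbb Z$ with $z_a(0)\neq0$,*

$$\omega_a=\tfrac12a^2+\gamma\big(1+N_j-|z_a(0)|^2\big)+O(\gamma^2). \tag{6}$$

(iii) *If $g>\pi\delta(1+\delta/2)$ or $g<-\pi\delta(1-\delta/2)$, there is a normalised finite-energy solution that is not almost periodic.*

Equation (5) makes the stable mass currents of Ref. [1] a statement about all states and all times. Below, $C$ denotes any constant that depends only on $n$ and $\varepsilon_1$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

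## IV. The conserved populations

Let $p_\nu$ be $p$ acting on functions of complex twist $\nu$. For $\nu\notin\mathbb Z$ its inverse has the kernel

$$K_\nu(x,y)=\pi\left[\cot\pi\nu+i\,\mathrm{sgn}(x-y)\right]. \tag{7}$$

The Lax operator acts on scalar functions of twist $\mu$:

$$L_\mu=p_\mu+\gamma\sum_j\psi_jK_{\mu-k_j}\bar\psi_j. \tag{8}$$

It has period 1 in $\mu$, has poles at $\mu\in\mathcal V$, and satisfies $L_\mu^\dagger=L_{\bar\mu}$. Since $\delta>0$, each circle $\mathcal C_l=\{|\mu-k_l|=\delta/2\}$ surrounds exactly one pole.

**Lemma 1.** *Let $\|\psi\|\le1$, $|\varepsilon|<1$ and $\mu\in\mathcal C_l$. The spectrum of $L_\mu$ consists of simple eigenvalues $\lambda_m(\mu)$, $m\in\mathbb Z$, which continue the eigenvalues $\mu+m$ from $\gamma=0$.*

*Proof.* Choose $\nu_j\equiv\mu-k_j$ modulo 1 with $|\mathrm{Re}\,\nu_j|\le\frac12$. Then $\delta/2\le|\nu_j|\le0.56$. With $\phi_j=e^{-i(\mu-\nu_j)x}\psi_j$, which has the same modulus as $\psi_j$,

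$$e^{-i\mu x}L_\mu e^{i\mu x}=p_0+\mu+W,\qquad W=\gamma\sum_j\phi_j(p_0+\nu_j)^{-1}\bar\phi_j.$$

The kernel of $(p_0+\nu)^{-1}$ is

$$\frac1\nu+\sum_{m\ne0}\frac{e^{im(x-y)}}m-\nu\sum_{m\neq0}\frac{e^{im(x-y)}}{m(m+\nu)}.$$

The first sum is a sawtooth, bounded by $\pi$. The second is bounded by $\sum_{m\ge1}2/(m^2-\frac14)=4$. The $j$th term of $W/\gamma$ is therefore $|\phi_j\rangle\langle\phi_j|/\nu_j$, plus an operator of Hilbert-Schmidt norm at most $(\pi+4|\nu_j|)N_j\le6N_j$.

The operator $|\phi_j\rangle\langle\phi_j|-N_j/2$ has norm $N_j/2$. Putting $\lambda_c=\gamma\sum_jN_j/(2\nu_j)$, we obtain

$$\|W-\lambda_c\|\le|\gamma|\Big(\frac1\delta+6\Big)=\frac{|\varepsilon|}2,\qquad|\lambda_c|\le\frac{|\varepsilon|}2,\qquad\|W\|_2\le|\varepsilon|. \tag{9}$$

On and outside the circles $\Gamma_m=\{|\lambda-\mu-m-\lambda_c|=\frac12\}$, the resolvent of the normal operator $p_0+\mu+\lambda_c$ has norm at most 2. By (9), the resolvent of $p_0+\mu+W$ exists there and has norm at most $2/(1-|\varepsilon|)$. Continuation from $\gamma=0$ shows that each $\Gamma_m$ encloses exactly one eigenvalue, which is simple. ∎

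For $|\varepsilon|\le\varepsilon_1$ this argument has a fixed margin. It therefore remains valid for $\mu$ in a thin annulus about $\mathcal C_l$. It also remains valid when $\varepsilon,\psi,\bar\psi$ vary independently in a complex neighbourhood $\mathcal U$ of $[-\varepsilon_1,\varepsilon_1]\times\{\|\psi\|\le1\}$, whose width depends only on $n$ and $\varepsilon_1$. The eigenvalues $\lambda_m$ and their rank-one projectors $\Pi_m$ are holomorphic in all these variables.

For $a=k_l+m$ we define the action

$$I_a=\frac1{2\pi i\gamma}\oint_{\mathcal C_l}\lambda_m(\mu)\,d\mu. \tag{10}$$

It is real because $\lambda_m(\bar\mu)=\overline{\lambda_m(\mu)}$. First-order perturbation theory gives

$$\lambda_m=\mu+m+\gamma\sum_b\frac{|z_b|^2}{\mu+m-b}+O(\gamma^2).$$

Hence $I_a$ is analytic at $\gamma=0$, where it equals the population $|z_a|^2$.

Let $\circ$ denote the pointwise product of integral kernels. For $\nu\notin\mathcal C_l+\mathbb Z$, put

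$$B_\nu=-\frac1{2\pi i}\oint_{\mathcal C_l}\Pi_m(\mu)\circ K_{\nu-\mu}\,d\mu. \tag{11}$$

Appendix A shows that smooth solutions of (3) satisfy $i\partial_tL_\mu=[H,L_\mu]$. It also shows that the Hamiltonian flow of $I_a$ obeys

$$i\partial_s\psi_j=\frac{\partial I_a}{\partial\bar\psi_j}=B_{k_j}\psi_j,\qquad i\partial_sL_\nu=[B_\nu,L_\nu]. \tag{12}$$

Both evolutions therefore conserve the eigenvalues, and hence all $I_b$. For $S_t$ this extends from smooth data to $L^2$ by continuity. In particular, the flows of the $I_a$ commute. They conserve the norm, because $I_a$ is invariant under a global phase rotation.

Appendix B proves the estimate that allows us to use all these flows at once.

**Lemma 2.** *For a bounded sequence $\theta$, the series $Y_\theta=\sum_a\theta_a\,\partial I_a/\partial\bar\psi$ converges in $L^2$. It is holomorphic on $\mathcal U$, with $\|Y_\theta\|\le C\|\theta\|_\infty$. If uniformly bounded sequences $\theta$ converge componentwise, the corresponding $Y_\theta$ converge at each point. The same holds for the derivatives with respect to $\psi$.*

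By Cauchy's estimate, $Y_\theta$ is Lipschitz on a smaller neighbourhood. The flows thus exist for all $s$ on the unit ball.

## V. The angle variables

**Lemma 3.** *The flow of each $I_a$ is $2\pi$-periodic.*

*Proof.* Along a trajectory define $G_\nu(s)$ by

$$i\partial_sG_\nu=B_\nu G_\nu,\qquad G_\nu(0)=1.$$

By (12), $\psi_j(s)=G_{k_j}(s)\psi_j(0)$. It suffices to show that $G_\nu(2\pi)=1$ for all $\nu$.

The operator $B_\nu$ is Hilbert-Schmidt, has period 1 in $\nu$, and is holomorphic off $\mathcal C_l+\mathbb Z$. Deforming the contour in (11) continues its inside and outside values to a common annulus about $\mathcal C_l$. The kernel $K_{\nu-\mu}$ has the polar part $1/(\nu-\mu)$, so on this annulus

$$B_\nu^{\rm in}-B_\nu^{\rm out}=\Pi_m(\nu).$$

Write $\Pi(s)$ for $\Pi_m(\nu)$ at time $s$. The Lax equation (12) gives $i\partial_s\Pi=[B^{\rm out}_\nu,\Pi]$, and hence $\Pi(s)G^{\rm out}_\nu(s)=G^{\rm out}_\nu(s)\Pi(0)$. It follows that

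$$G_\nu^{\rm in}(s)=G_\nu^{\rm out}(s)\,e^{-is\Pi(0)},$$

because both sides solve the same initial value problem.

Since $\Pi(0)$ is a projector, $e^{-2\pi i\Pi(0)}=1$. The jump therefore disappears at $s=2\pi$, and $G_\nu(2\pi)$ is an entire periodic function of $\nu$.

As $\mathrm{Im}\,\nu\to\pm\infty$, we have $K_{\nu-\mu}\to i\pi[\mathrm{sgn}(x-y)\mp1]$ uniformly. So $G_\nu(2\pi)$ has limits in both directions, and it is constant by Liouville's theorem.

In the upper limit the kernel of $B_\nu$ is supported in $x\le y$. The same is then true of its time-ordered products, and hence of the Hilbert-Schmidt operator $G_\nu(2\pi)-1$. In the lower limit the support lies in $x\ge y$. The kernel of $G_\nu(2\pi)-1$ therefore vanishes almost everywhere. ∎

**The torus action.** Let $\Phi_\varepsilon^\theta$ be the time-one map of $i\partial_s\psi=Y_\theta$. By Lemma 2 and Gronwall's inequality, these maps extend holomorphically in $(\varepsilon,\psi,\bar\psi)$ to a fixed complex neighbourhood, with a bound uniform in $\theta\in[-\pi,\pi]^{\mathcal V}$. They depend continuously on $\theta$ in the product topology. By Cauchy's formula, so do their derivatives in any given direction.

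For finitely supported $\theta$, the maps commute and are $2\pi$-periodic in each $\theta_a$. Passing to the limit, we obtain a continuous action of the compact group $\mathbb T=(\mathbb R/2\pi\mathbb Z)^{\mathcal V}$ by norm-preserving symplectic maps. At zero coupling it is the standard rotation, $(\Phi_0^\theta z)_a=e^{-i\theta_a}z_a$.

**Construction of $\mathcal M$.** Define the vector fields

$$Z(\theta)=(\partial_\varepsilon\Phi_\varepsilon^\theta)\circ\Phi_\varepsilon^{-\theta},\qquad X_\varepsilon=\int_{\mathbb T}Z(\theta)\,d\theta,$$

where $\circ$ is now composition of maps and $d\theta$ is the normalised Haar measure. Each $Z(\theta)$ is the derivative of a family of norm-preserving symplectic maps. It is therefore infinitesimally symplectic and tangent to the spheres. So is $X_\varepsilon$, which is also analytic and bounded by $C$ on a fixed complex neighbourhood. Hence

$$\partial_\varepsilon\mathcal M_\varepsilon=X_\varepsilon\circ\mathcal M_\varepsilon,\qquad\mathcal M_0=\mathrm{id},$$

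defines analytic, symplectic, norm-preserving diffeomorphisms of the ball for all $|\varepsilon|<1$. They satisfy

$$\|\mathcal M_\varepsilon(\zeta)-\zeta\|\le C|\varepsilon|. \tag{13}$$

The group law gives $Z(\theta+\theta')=Z(\theta)+(\Phi^\theta_\varepsilon)_*Z(\theta')$. Averaging over $\theta'$ yields $X_\varepsilon=Z(\theta)+(\Phi^\theta_\varepsilon)_*X_\varepsilon$. Thus $\Phi_\varepsilon^\theta\mathcal M_\varepsilon$ and $\mathcal M_\varepsilon\Phi_0^\theta$ both solve $\partial_\varepsilon F=X_\varepsilon\circ F$ with $F_0=\Phi_0^\theta$, and they coincide.

Put $\mathcal M=\mathcal M_\varepsilon$. The functions $I_a\circ\mathcal M$ and $|\zeta_a|^2$ generate the same flow and vanish at zero. They are therefore equal.

**Proof of (i).** The map $S_t$ is symplectic and conserves every $I_a$, so it commutes with the torus action. Consequently $\mathcal M^{-1}S_t\mathcal M$ conserves every $|\zeta_a|$ and commutes with the standard rotations. It multiplies each nonzero $\zeta_a$ by a phase that depends only on $t$ and the moduli. This phase is continuous and multiplicative in $t$, so it equals $e^{-i\omega_at}$. (If $\zeta_a=0$, any value of $\omega_a$ will do.) This proves (4).

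The curve $(e^{-i\omega_at}\zeta_a)_a$ is the uniform limit of its finite truncations, so it is almost periodic. Its image under the continuous map $\mathcal M$ is almost periodic too.

Now let the energy be finite. The $L^2$ closure of the orbit is an orbit of a compact group, and every trajectory in it is dense. At fixed norm the energy is lower semicontinuous in $L^2$, and it is conserved. It is therefore constant on the closure. Convergence in $L^2$ within the closure then implies convergence in $H^1$, which gives almost periodicity in $H^1$. ∎

**Proof of (ii).** Equation (5) follows from (4) and (13).

Where $\zeta_a\neq0$, the identity $e^{-i\omega_at}\zeta_a=(\mathcal M^{-1}S_t\mathcal M\zeta)_a$ shows that $\omega_a$ is analytic in $(\gamma,\zeta)$. Take $\zeta$ with finitely many modes and differentiate this identity at $\gamma=0$. The terms coming from $\mathcal M$ are bounded in $t$. Dividing by $t$ and letting $t\to\infty$, we find that $\zeta_a\,\partial_\gamma\omega_a$ is the resonant part of the $a$th amplitude of $|\psi|^2\psi$ under the free evolution.

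That amplitude is a sum of terms $\zeta_b\bar\zeta_c\zeta_d$, with $b,c$ in the same class $k_l+\mathbb Z$ and $b-c+d=a$. The frequency mismatch is

$$\tfrac12(a^2-b^2+c^2-d^2)=(b-c)(a-b).$$

Only $b=c$ and $b=a$ contribute. For $\|\zeta\|=1$ they give $\zeta_a(1+N_j-|\zeta_a|^2)$. This extends to all $\zeta$ by continuity, and (6) follows because $\zeta=z(0)+O(\gamma)$. ∎

## VI. The spatial Josephson effect and vortex nucleation

Consider the ring (2) with $\delta>0$, and the initial state $\Psi=(1,-i)^T/\sqrt{4\pi}$ of Ref. [1]. Its upper component lies in the sector $q=0$ and its lower component in $q=-1$. Diagonalising $Q$ shows that four eigenstates are occupied:

$$a=\pm\big(\Lambda+\tfrac12\big):\ \ |z_a|^2=\frac14-\frac1{8\Lambda},\qquad\quad a=\pm\big(\Lambda-\tfrac12\big):\ \ |z_a|^2=\frac14+\frac1{8\Lambda}.$$

In particular, $N_1=N_2=\frac12$.

The reflection $\Psi(x)\mapsto-\sigma_y\Psi(\pi-x)$ reverses the velocity, commutes with the dynamics, and fixes the initial state. So $z_{-a}(t)$ is a constant multiple of $z_a(t)$. Since (5) holds for all $t$, this forces $\omega_{-a}=\omega_a$ for the four modes when $\varepsilon$ is small. Only one frequency difference remains, and by (6) it is

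$$\Omega=\omega_{\Lambda+1/2}-\omega_{\Lambda-1/2}=\Lambda+\frac g{8\pi\Lambda}+O(g^2). \tag{14}$$

Up to a common phase, the four-mode evolution in (5) acts as $\exp(\mp i\Omega tQ/2\Lambda)$ in the sectors $q=0$ and $q=-1$ respectively. With $\bar\omega$ the mean of the two frequencies,

$$\Psi=\frac{e^{-i\bar\omega t}}{\sqrt{4\pi}}\begin{pmatrix}\alpha+i\beta e^{-ix}\\-i\alpha-\beta e^{ix}\end{pmatrix}+O(|g|^{1/2}), \tag{15}$$

where

$$\alpha=\cos\frac{\Omega t}2+\frac i{2\Lambda}\sin\frac{\Omega t}2,\qquad\beta=\frac\kappa\Lambda\sin\frac{\Omega t}2.$$

At fixed $\kappa$, the error in (15) is uniform in $x$ and in $t\in\mathbb R$. Indeed, it is $O(g)$ in $L^2$ by (5), it is bounded in $H^1$ by energy conservation, and $\|u\|_\infty^2\le C\|u\|\,\|u\|_{H^1}$.

We have $|\alpha|^2=1-\beta^2$. Fix any $\eta>0$ and take $|g|$ small enough. The two components then have winding numbers

- $(0,0)$ whenever $\beta^2\le\frac12-\eta$,
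- $(-1,+1)$ whenever $\beta^2\ge\frac12+\eta$.

The maximum of $\beta^2$ is $\kappa^2/\Lambda^2$. For $|\kappa|<\frac12$, no vortex is ever created. For $|\kappa|>\frac12$, a counter-rotating pair appears and disappears in every period $2\pi/\Omega$, for all time. Weak interactions shift this period, but they do not damp the oscillation.

## VII. The role of interactions

We now prove (iii). The linear instability that we use is the known one of Ref. [6].

Choose eigenvelocities $a_1,a_2$ from two classes such that $\Delta=|a_1-a_2|$ equals $1+\delta$ or $1-\delta$. Leave all other components empty, and write

$$\psi_j=2^{-1/2}e^{ia_jx-i(a_j^2/2+\gamma)t}(1+w_j),\qquad j=1,2,$$

with $w_j$ periodic. Equation (3) becomes

$$i\partial_tw_j=(\tfrac12p^2+a_jp)w_j+\frac\gamma2(1+w_j)\sum_l\big(|1+w_l|^2-1\big).$$

We abbreviate this as $\partial_tw=\mathcal Aw+\mathcal N(w)$, with $\mathcal A$ real-linear and $\mathcal N$ smooth and of second order on $H^1$.

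Let $u_j,v_j$ be the coefficients of $e^{im(x-ct)}$ in $w_j,\bar w_j$, and put $\rho=\frac\gamma2\sum_l(u_l+v_l)$. For $m\ne0$, the linearised equations are

$$m(c-a_j-m/2)u_j=\rho,\qquad m(c-a_j+m/2)v_j=-\rho.$$

With $c$ measured from $(a_1+a_2)/2$, their characteristic equation is

$$c^4-\Big(\frac{\Delta^2+m^2}2+\gamma\Big)c^2+d(d-\gamma)=0,\qquad d=\frac{\Delta^2-m^2}4. \tag{16}$$

There is a growing mode if $d(d-\gamma)<0$. For $m=1$ this happens in two cases:

- $\Delta=1+\delta$ and $g>\pi\delta(1+\delta/2)$,
- $\Delta=1-\delta$ and $g<-\pi\delta(1-\delta/2)$.

For large $|m|$, the roots of (16) are real. The corresponding blocks of $\mathcal A$ are bounded perturbations of diagonal matrices with gaps of order at least $|m|$, so they are uniformly diagonalisable. Hence there is a largest growth rate $\sigma>0$, and $\|e^{t\mathcal A}\|_{H^1\to H^1}\le\mathrm{const}\cdot e^{3\sigma t/2}$ for $t\ge0$.

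Let $w_*(t)$ be a linear mode with growth rate $\sigma$ and small amplitude. The equation

$$w(t)=w_*(t)+\int_{-\infty}^te^{(t-s)\mathcal A}\mathcal N(w(s))\,ds$$

is a contraction on a small ball in the norm $\sup_{t\le0}e^{-\sigma t}\|w\|_{H^1}$. Its solution satisfies $w=w_*+O(e^{2\sigma t})$ as $t\to-\infty$. It gives a global finite-energy solution of (3), whose conserved norm equals its limiting value 1.

A growing mode has $\rho\ne0$, since otherwise $c$ would be real. The density modulation $\int\big||\psi|^2-1\big|\,dx$ therefore tends to zero as $t\to-\infty$ without vanishing identically. An almost periodic function cannot do this, so $\psi$ is not almost periodic. ∎

For either sign of $g$, the onset of solutions that are not almost periodic thus lies at a coupling $g_*$ with

$$\frac{\pi\delta}{1+6\delta}\le|g_*|\le\pi\delta\Big(1+\frac\delta2\Big).$$

The ratio of the two bounds tends to 1 as $\delta\to0$. For the Rashba ring with $\kappa=2$ we have $\delta=\sqrt{17}-4$, and the bounds are about $0.22$ and $0.41$.

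## VIII. Summary

Below an explicit interaction strength, the non-Abelian ring has exact nonlinear normal modes covering every state. All motions are almost periodic, and the populations of the current-carrying eigenstates change by at most $O(g/\delta)$ for all times. For the Rashba ring this yields permanent spatial Josephson oscillations and recurring vortex nucleation at weak interaction.

The range of this behaviour is set by the Wilson loop, through $|g_*|=\pi\delta+O(\delta^2)$. We have not determined the $O(\delta^2)$ term. The theorem also does not cover degenerate Wilson loops, laser detuning, or unequal scattering lengths.

## Appendix A: Derivation of the Lax equations

All operators act on functions of twist $\nu$. We assign the twists $\pm k_j$ to $\psi_j$ and $\bar\psi_j$, which fixes the index of each $K$. Parentheses, as in $(pf)$ or $(Ku)$, denote multiplication by the resulting function. Put $T_j=\psi_jK\bar\psi_j$.

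*The Gross-Pitaevskii flow.* The Leibniz rule gives

$$[\tfrac12p^2,T_j]=\tfrac12(p^2\psi_j)K\bar\psi_j-\tfrac12\psi_jK(p^2\bar\psi_j)+(p|\psi_j|^2).$$

After multiplying by $\gamma$ and summing over $j$, the last terms cancel against $[\gamma|\psi|^2,p]=-\gamma(p|\psi|^2)$. Therefore

$$[H,L]=\gamma\sum_j\big\{(H\psi_j)K\bar\psi_j-\psi_jK(H\bar\psi_j)\big\}=i\partial_tL.$$

*The flow of $I_a$.* Equation (7) gives $K_\nu^T=-K_{-\nu}$, so $L^T=-p-\gamma\sum_j\bar\psi_jK\psi_j$. Write the kernel of $\Pi_m(\mu)$ as $f(x)h(y)$. Here $f,h\in H^1$ have twists $\pm\mu$ and satisfy $L_\mu f=\lambda_mf$ and $L_\mu^Th=\lambda_mh$. Put

$$D=fKh=\Pi_m\circ K_{\nu-\mu},\qquad u_j=K(\bar\psi_jf),\qquad v_j=K(\psi_jh).$$

The first-order variation of a simple eigenvalue gives

$$\frac{\partial\lambda_m}{\partial\bar\psi_j}=-\gamma fv_j=-\gamma D\psi_j,\qquad\frac{\partial\lambda_m}{\partial\psi_j}=\gamma hu_j. \tag{A1}$$

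Integration over $\mathcal C_l$ yields the first equation in (12).

The product rule for absolutely continuous functions implies $KuK=(Ku)K-K(Ku)$ for $u\in L^2$. Hence

$$DT_j=fv_jK\bar\psi_j-fKv_j\bar\psi_j,\qquad T_jD=\psi_ju_jKh-\psi_jKu_jh.$$

Also $[D,p]=-(pf)Kh-fK(ph)$. Adding these contributions,

$$[D,L_\nu]=\gamma\sum_j\big\{fv_jK\bar\psi_j+\psi_jKu_jh\big\}-(L_\mu f)Kh+fK(L_\mu^Th).$$

The last two terms cancel by the eigenvalue equations. Inserting (A1) and integrating over $\mathcal C_l$, we get

$$[B_\nu,L_\nu]=\gamma\sum_j\Big\{\frac{\partial I_a}{\partial\bar\psi_j}K\bar\psi_j-\psi_jK\frac{\partial I_a}{\partial\psi_j}\Big\}=i\partial_sL_\nu.$$

This is the second equation in (12).

## Appendix B: Proof of Lemma 2

Fix $l$ and $\mu\in\mathcal C_l$, and write $\theta_m$ for $\theta_{k_l+m}$. Let $\Pi^0_m$ be the projectors at $\gamma=0$, and put

$$\Theta_l(\mu)=\sum_m\theta_m(\Pi_m-\Pi_m^0).$$

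We claim that this series converges and that $\|\Theta_l\|_2\le C\|\theta\|_\infty$.

Conjugation by $e^{i\mu x}$ changes norms by a factor of at most $e^{\pi/2}$, so we may work with $p_0+\mu+W$. Let $R$ be its resolvent, and $R_0=(\lambda-p_0-\mu)^{-1}$. By (9), the circle $\Gamma_m$ encloses $\mu+m$ and no other free eigenvalue. On this circle,

$$\|R\|\le C,\qquad|\lambda-\mu-m'|\ge\frac{1+|m-m'|}C.$$

Insert $R-R_0=R_0WR_0+R_0WRWR_0$ into the contour integral for $\Pi_m-\Pi_m^0$.

The first term contributes to $\Theta_l$ the matrix $W_{mm'}(\theta_m-\theta_{m'})/(m-m')$, with zero diagonal. Its Hilbert-Schmidt norm is at most $2\|\theta\|_\infty\|W\|_2$.

For the second term, with $e_{m'}=e^{im'x}$, we have

$$\sum_m\sup_{\Gamma_m}\|WR_0\|_2^2\le C\sum_{m,m'}\frac{\|We_{m'}\|^2}{(1+|m-m'|)^2}\le C\|W\|_2^2,$$

and likewise for $R_0W$. By the Cauchy-Schwarz inequality, this contribution converges absolutely and is at most $C\|\theta\|_\infty\|W\|_2^2$. The claim follows. Dominated convergence also shows that $\Theta_l$ is continuous under bounded componentwise convergence of $\theta$.

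The free projectors contribute $\theta_az_a$ to $Y_\theta$. By (11) and (12), the remainder in the $j$th component is

$$-\sum_l\frac1{2\pi i}\oint_{\mathcal C_l}\big(\Theta_l(\mu)\circ K_{k_j-\mu}\big)\psi_j\,d\mu.$$

On these circles $|K_{k_j-\mu}(x,y)|\le C/\delta$, and each circle has length $\pi\delta$. Multiplying a kernel pointwise by a bounded function increases its Hilbert-Schmidt norm by at most that bound. This gives $\|Y_\theta\|\le C\|\theta\|_\infty$ and the stated continuity.

All the estimates hold uniformly on $\mathcal U$. So $Y_\theta$ is a bounded pointwise limit of holomorphic maps, and is itself holomorphic. Transposition gives the same statements for $\partial I_a/\partial\psi$. ∎
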